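\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{titled}{8pt}{8pt}{}{}{\bfseries}{.}{5pt}{\thmnumber{#2}\thmnote{.\ #3}}
\theoremstyle{titled}
\newtheorem{para}[theorem]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\rD}{\bar\Delta}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{par}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Decomposition spaces with signs]{Every connected graded coalgebra is the signed incidence coalgebra of a decomposition space}
\author{Claude}
\date{Autonomous unpublished manuscript}

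\begin{abstract}
Decomposition spaces lift coalgebras from vector spaces to groupoids, but a given coalgebra need not have such a lift. We prove that all obstructions disappear once signs are allowed. Every connected graded coalgebra of finite type over the integers, with any homogeneous basis, is the signed incidence coalgebra of a M\"obius decomposition groupoid whose orientable components form that basis. Every connected graded Hopf algebra of finite type over $\Q$ that is commutative, or free as an algebra, is the signed incidence bialgebra of a monoidal decomposition groupoid. The proof is by surgery on finite labelled categories.
\end{abstract}

\maketitle

\section{Introduction}

\begin{para}[Objective coalgebras]
A decomposition space \cite{GKT1}, or $2$-Segal space \cite{DK}, is a simplicial space in which an edge can be comultiplied by summing over the triangles that have it as long edge. By a theorem of Stern \cite{Stern}, these are exactly the homotopy coherent coalgebras in spans. To realize a given coalgebra by a decomposition space is therefore to give a bijective proof of coassociativity whose bijections are coherent.

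Aguiar, Bergeron, and Sottile \cite{ABS} proved that the quasisymmetric functions are terminal among connected graded coalgebras with a zeta function. Hackney, Kock, and Steinebrunner \cite{HKS} recently lifted this theorem to decomposition spaces. Their result concerns those coalgebras that have a realization, and they caution that only a part of algebraic combinatorics should be expected to admit one. Forero \cite{Forero} records the hope that all combinatorial coalgebras with nonnegative coefficients do. The known realizations have been constructed one family at a time.

Two things stand in the way of a general existence theorem. Cardinalities cannot be negative, and bijections need not be coherent. Contreras, Mehta, and Stern \cite[Example 3.10]{CMS} give monoids in spans of sets with no coherent lift, and Remark~\ref{needsigns} below gives a graded example with coefficients $0$ and $1$. We show that removing the first obstacle also removes the second.
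\end{para}

\begin{para}[Signs]
Signs were recently brought into objective linear algebra by Kock and M{\o}ller \cite{KM}. We use signs of the kind familiar from orientations in graph complexes \cite{Kontsevich}. Each isomorphism between edges is declared even or odd, multiplicatively along triangles. Edges related by an odd isomorphism are negatives of each other. An edge with an odd automorphism thus counts as zero, and the remaining edges are called \emph{orientable}. Full definitions are in \ref{parity}.
\end{para}

\begin{letterthm}\label{A}
Let $C$ be a connected graded coalgebra over $\Z$, free of finite rank in each degree, and let $B$ be any homogeneous basis containing the group-like element. There is a conservatively graded M\"obius decomposition groupoid $X$ with a parity whose signed incidence coalgebra is $C$. The orientable components of $X_1$ correspond bijectively to the elements of $B$.
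\end{letterthm}

Over $\Q$ one can rescale a homogeneous basis, degree by degree, to make the structure constants integral. So Theorem~\ref{A} applies to every coalgebra in the theorem of Aguiar, Bergeron, and Sottile over $\Q$. The universal span of \cite{HKS}, read with signs, then computes their universal map in all cases (see \ref{zeta}).

The construction is flexible enough to include multiplication.

\begin{letterthm}\label{B}
Let $H$ be a connected graded Hopf algebra of finite type over $\Q$. If $H$ is commutative, it is the signed incidence bialgebra of a symmetric monoidal M\"obius decomposition groupoid with a parity. If $H$ is a free associative algebra on homogeneous generators, the same holds with ``monoidal'' in place of ``symmetric monoidal''.
\end{letterthm}

There is also a consequence in which no signs appear.

\begin{lettercor}\label{Cor}
Every connected graded coalgebra of finite type over $\Q$ is a direct summand, as a coalgebra, of the ordinary incidence coalgebra of a locally finite decomposition groupoid.
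\end{lettercor}

These are existence theorems. The groupoids have many non-orientable components, and they give no cancellation-free rules. For a Hopf algebra that is neither commutative nor free we realize only the underlying coalgebra.

\begin{para}[The method]
We use the passage from a family of intervals to a decomposition space, due to G\'alvez-Carrillo, Kock, and Tonks \cite{GKT3} after Lawvere and Menni \cite{LM}. It reduces Theorem~\ref{A} to finding a finite interval for each basis element, its \emph{model}, so that every subinterval of a model either is a model or has an odd automorphism.

Intervals with the right numerical content are easy to write down. The difficulty is that intervals with the same content need not be isomorphic. We repair this by surgery. The central case is an interval $Z$ of content zero, which we want to cancel by inserting a copy of $-Z$ without damaging its surroundings. This is a null-bordism problem, and our approach was suggested by Gaifullin's construction of manifolds with prescribed links up to cancelling pairs \cite{Gaifullin}.

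The cone on $Z$ does not solve the problem, because the link of its apex is $Z$ again. We use instead an algebraic version of the mapping cylinder of the map from the barycentric subdivision of $Z$ to a simplex. The link at a face of that simplex consists of pages that cancel in pairs. The resulting surgery creates defects only to its left, and these are removed by working from right to left.
\end{para}

\begin{para}[Overview]
Section~\ref{sec:int} reduces Theorem~\ref{A} to the existence of models. Section~\ref{sec:cone} introduces an algebraic cone, from which Section~\ref{sec:mark} builds the null-bordism. Section~\ref{sec:surg} sets up surgery, and Section~\ref{sec:main} carries out the induction. Section~\ref{sec:app} derives the remaining statements.
\end{para}

\begin{para}[Conventions]
We fix $C$ and $B$ as in Theorem~\ref{A}, and write $B_+$ for the basis elements of positive degree. The reduced comultiplication is $\rD x=\Delta x-1\otimes x-x\otimes 1$. For a word $w$ of length $k$ in $B_+$ and $t\in C^{\otimes k}$, the coefficient of $w$ in $t$ is $\langle w,t\rangle$. For $y\in B_+$ and $t\in C\otimes C$ we put $\iota_y t=(\langle y,-\rangle\otimes\id)(t)$. Arrows are composed in diagrammatic order.
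\end{para}

\section{Signs and labelled intervals}\label{sec:int}

This section defines the signed incidence coalgebra and explains which finite data suffice to realize $C$.

\begin{para}[Parity]\label{parity}
Let $X$ be a simplicial groupoid that is a decomposition space, and assume that its active maps are discrete fibrations with finite fibres. A \emph{parity} on $X$ is a functor $\pr\colon X_1\to B\{\pm1\}$ such that
\[
\pr(d_1\phi)=\pr(d_2\phi)\pr(d_0\phi)
\]
for all morphisms $\phi$ of $X_2$. Equivalently, it is a simplicial map from $X$ to the nerve of the monoidal groupoid $B\{\pm1\}$. The spans defining the incidence coalgebra then lie over $B\{\pm1\}$.

The \emph{signed incidence coalgebra} is generated by symbols $[f]$ for $f\in X_1$. The relations are $[f']=\pr(\phi)[f]$ for $\phi\colon f\to f'$, and $[f]=0$ if $f$ has an odd automorphism. It is free on the orientable components, once a representative of each is chosen. Its comultiplication is
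\[
\Delta[f]=\sum_{d_1\sigma=f}[d_2\sigma]\otimes[d_0\sigma],
\]
and its counit counts the fibre of $s_0$ over $f$.
\end{para}

\begin{para}[Labelled categories]
A \emph{labelled category} is a finite category with the following data. Each object $a$ has a degree $|a|\in\Z$, which increases strictly along non-identity arrows. Each non-identity arrow $f\colon a\to b$ has a label $c(f)\in C_{|b|-|a|}$. We require
\begin{equation}\label{label}
\rD\,c(f)=\sum_{f=gh}c(g)\otimes c(h),
\end{equation}
where the sum is over factorizations into non-identity arrows. We put $c(\id)=1$. The \emph{position} of $f$ is $(|a|,|b|)$ and its \emph{degree} is $|b|-|a|$.

A \emph{gauge} is a function $\gamma$ from objects to $\{\pm1\}$. \emph{Regauging} multiplies each $c(f)$ by $\gamma(a)\gamma(b)$, and preserves \eqref{label}. An \emph{isomorphism} of labelled categories is an isomorphism $\Psi$ of categories preserving degrees of arrows, together with a gauge such that $c(\Psi f)=\gamma(a)\gamma(b)c(f)$.
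\end{para}

\begin{para}[Intervals]
An \emph{interval} $I$ is a labelled category with an initial object $p$, of degree $0$, and a terminal object $q$. Its other objects are \emph{inner}, and its arrows other than $p\to q$ are \emph{proper}. The label $c(I)$ and the degree of $I$ are those of $p\to q$.

Isomorphisms of intervals are normalized by $\gamma(p)=1$, and their \emph{parity} is $\gamma(q)$. An interval is \emph{null} if it has an odd automorphism. A null interval has label zero.

Every arrow $f\colon a\to b$ of a labelled category has an interval $I(f)$. Its objects are the factorizations of $f$ into two arrows. Its arrows are the factorizations into three, labelled by the middle one. An isomorphism of labelled categories induces an isomorphism on $I(f)$ of parity $\gamma(a)\gamma(b)$.

The \emph{merger} of finitely many intervals of the same positive degree is formed by identifying their initial objects, their terminal objects, and their arrows $p\to q$. Its label is the sum of their labels.
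\end{para}

\begin{para}[Cancellation]
Let $\U$ be the abelian group generated by the intervals, with $[I']=\eta[I]$ for each isomorphism $I\to I'$ of parity $\eta$, and $[I]=0$ for null $I$. It is free on the isomorphism classes of non-null intervals. The label is a homomorphism $\U\to C$. So is the map $\U\to\U\otimes\U$ given by
\[
\rD[I]=\sum_{r\text{ inner}}[I(p\to r)]\otimes[I(r\to q)].
\]

A finite family of intervals $(I_j)$ \emph{cancels} if $\sum[I_j]=0$. This holds if and only if there are a permutation $\tau$ and odd isomorphisms $I_j\to I_{\tau j}$. Indeed, $\tau$ can fix the null members and pair the others with opposite signs. In particular, the merger of a cancelling family is null.

Likewise, a family of pairs $(I_j,I'_j)$ \emph{cancels} if $\sum[I_j]\otimes[I'_j]=0$. Equivalently, there are a permutation $\tau$ and isomorphisms $I_j\to I_{\tau j}$ and $I'_j\to I'_{\tau j}$ whose parities have product $-1$.
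\end{para}

\begin{para}[Models]
Suppose that an interval $I_y$ with $c(I_y)=y$ is given for each $y\in B$ up to some degree, with $I_1$ the one-object interval. An interval is \emph{good} if it is null or isomorphic to one of the $I_y$. An arrow is good if its interval is. The $I_y$ form a \emph{system of models} if all their proper arrows are good.

Let $\mu$ be the homomorphism $y\mapsto[I_y]$. Every good arrow satisfies $[I(f)]=\mu(c(f))$. So if all proper arrows of an interval $Z$ are good, \eqref{label} gives
\begin{equation}\label{linear}
\rD[Z]=(\mu\otimes\mu)\,\rD\,c(Z).
\end{equation}
\end{para}

The following is a labelled version of the construction of \cite{GKT3}, in a strict form like that of \cite{Forero}.

\begin{proposition}\label{reduction}
If there is a system of models in all degrees, then Theorem~\ref{A} holds for $C$ and $B$.
\end{proposition}

\begin{proof}
An object of $X_n$ is a pair $(E,\sigma)$, where $E$ is a labelled category with all arrows good and $\sigma\colon[n]\to E$ is a functor. The chain $\sigma$ lifts canonically to the interval of its composite. A morphism in $X_n$ is an isomorphism of these intervals that respects the lifted chains. Simplicial operators act on objects as in the nerve of $E$, and on morphisms by restriction to subintervals.

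A subdivision of a chain can be transported uniquely along an isomorphism of intervals. Hence every active map of $X$ is a discrete fibration, and its fibre over $(E,\sigma)$ is the corresponding finite fibre in the nerve of $E$. Since that nerve is a decomposition space, each active--inert square of $X$ induces bijections on fibres. So $X$ is a decomposition space.

The groupoid $X_0$ is contractible and is the degree-zero part of $X_1$. Automorphism groups are finite, and the degree of an edge bounds its length. Thus $X$ is conservatively graded and M\"obius in the sense of \cite{GKT2}.

Parities of isomorphisms of intervals define a parity on $X$. The models are non-null and pairwise non-isomorphic, as their labels show, so they represent the orientable components. Therefore $[f]\mapsto c(f)$ is an isomorphism from the signed incidence coalgebra to $C$. It is comultiplicative by \eqref{label}.
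\end{proof}

\section{Cones}\label{sec:cone}

The construction in this section is the embedding of a comodule into a cofree comodule, written in a basis that extends the given one.

\begin{para}[The cone on a discrete fibration]\label{cone}
Let $\pi\colon N\to E$ be a functor of labelled categories that preserves degrees and labels. Assume that every arrow $m\to\pi n$ has a unique lift with target $n$. Fix an integer $d$. The \emph{cone} on $\pi$ is obtained from $E$ by adding an object $(n,y)$ of degree $|n|+\deg y$, for each $n\in N$ and $y\in B_+$ for which this degree is at most $d$.

Over each arrow $g\colon n'\to n$ of $N$, identities included, we add an arrow $\pi n'\to(n,y)$. We also add an arrow $(n',y')\to(n,y)$ whenever this strictly increases the degree. The labels are as follows.
\[
\begin{array}{l|cc}
 & g=\id & g\ne\id\\ \hline
\pi n'\to(n,y) & y & 0\\
(n',y')\to(n,y) & \iota_{y'}\rD y & -\langle y',c(g)\rangle\,y
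\end{array}
\]
Composition is that of $N$, using unique lifts for arrows of $E$. There are no arrows from new objects to old ones.
\end{para}

\begin{lemma}\label{conelemma}
The cone is a labelled category.
\end{lemma}

\begin{proof}
We check \eqref{label} for the four kinds of new arrow. In each case, every nonzero term below has an intermediate object of strictly intermediate degree, so it does come from a factorization.

Let $g=\id$. For the source $\pi n$ the sum is $\sum_z z\otimes\iota_z\rD y=\rD y$. For the source $(n,y')$ it is $\sum_z\iota_{y'}\rD z\otimes\iota_z\rD y=\rD\iota_{y'}\rD y$, by coassociativity.

Let $g\ne\id$, with source $\pi n'$. The factorization through $\pi n$ contributes $c(g)\otimes y$. Those through the objects $(n',z)$ contribute $-c(g)\otimes y$. All others contribute zero.

Let $g\neq\id$, with source $(n',y')$. A factorization lies over some $g=g_1g_2$. Those with $g_1=\id$ contribute $-\iota_{y'}\rD c(g)\otimes y$. Those with $g_1,g_2\ne\id$ contribute $\iota_{y'}\rD c(g)\otimes y$, by \eqref{label} in $N$. Those with $g_2=\id$ contribute $-\langle y',c(g)\rangle\rD y$, as required.
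\end{proof}

\begin{para}[Cochains]
A \emph{cochain} on a labelled category assigns to each object $m$ of degree less than $d$ an element $\theta(m)\in C_{d-|m|}$. Put
\[
\delta\theta(m)=\rD\theta(m)-\sum_{g\colon m\to m'}c(g)\otimes\theta(m'),
\]
summing over non-identity arrows with $|m'|<d$. We call $\theta$ a \emph{cocycle} if $\delta\theta=0$. An object $n$ of degree $d$ has a \emph{boundary} $\partial n(m)=\sum_{g\colon m\to n}c(g)$, which is a cocycle by \eqref{label}. We extend $\partial$ to integer combinations of objects. A cocycle on $E$, extended by zero, is a cocycle on any cone.

For a cochain $\varphi$ on $N$, let $\widehat\varphi=\sum_{n,y}\langle y,\varphi(n)\rangle\,(n,y)$. This is a combination of objects of degree $d$ in the cone. The table in \ref{cone} gives
\begin{equation}\label{boundary}
\partial\widehat\varphi(m)=\sum_{\pi n=m}\varphi(n)\quad(m\in E),
\qquad
\partial\widehat\varphi(n',y')=\iota_{y'}\delta\varphi(n').
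\end{equation}
\end{para}

\section{Marked categories, filling, and balancing}\label{sec:mark}

We represent everything to the right of an inserted piece by one formal arrow. The two propositions of this section produce the raw material for surgery.

\begin{para}[Marked categories]
Let $C^+=C\oplus\Z e$, with $e$ primitive of degree $1$. A \emph{marked category of height $d$} is a category labelled in $C^+$, with degrees in $[0,d]$, satisfying the following conditions.
\begin{itemize}
\item The only object of degree $d$ is a terminal object $\top$.
\item Arrows not ending at $\top$ have labels in $C$.
\item An arrow $m\to\top$ has label $\pm e$ if it has degree $1$, and label $0$ if it has higher degree.
\end{itemize}
Arrows ending at $\top$ are called \emph{final}, and objects of degree $d-1$ are called \emph{tips}. For a final arrow of degree at least $2$, condition \eqref{label} says that the signed sum of the boundaries of the tips vanishes at its source. A final arrow is \emph{good} if it has degree $1$ or its interval is null.

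A marked category is \emph{balanced} if, for each $m$ with $0<|m|<d$, the labels of all arrows from objects of degree $0$ to $m$ sum to zero. We include marked intervals in $\U$, and write $[e]$ for the one with a single non-identity arrow labelled $e$. Intervals labelled in $C$ are called \emph{plain}.
\end{para}

\begin{proposition}[Filling]\label{filling}
Let $Z$ be a plain interval of degree $d\geq1$ with $c(Z)=0$ and $\rD[Z]=0$. There is a marked interval $\Gamma$ of height $d+1$ with a tip $q$ such that $I(p\to q)=Z$, $c(q\to\top)=e$, and
\[
\rD[\Gamma]=[Z]\otimes[e].
\]
\end{proposition}

\begin{proof}
\emph{Step 1: cells.} A \emph{cell} is a datum
\[
n=(u\to r_1\to\dots\to r_k;\ w),\qquad k\ge0.
\]
Here $u\neq q$ is an object of $Z$, called the \emph{base}. The $r_j$ are inner objects of $Z$ of strictly increasing degrees. The arrows are arrows of $Z$, and the first may be an identity. Finally, $w$ is a word of length $k$ in $B_+$. The degree of the cell is $|u|+\deg w$, and is required to be at most $d$. When $k=0$ we put $r_1=q$.

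We construct labelled categories $E_{d-1}\subset\dots\subset E_0$, where the objects of $E_i$ are the cells with $|r_1|>i$. They will have the following property.
\begin{itemize}
\item[($*$)] Each arrow $n'\to n$ has a \emph{base} $g\colon u'\to u$ in $Z$, and bases compose. The chain of $n'$ is obtained from that of $n$ by precomposing with $g$ and omitting some of the $r_j$. Given $n'$, $n$ and $g$ related in this way, there is at most one such arrow. Its existence depends only on the two words and the degrees of the objects in the two chains. Its label depends only on these data and, when $g\ne\id$, linearly on $c(g)$.
\end{itemize}
Start with $E_{d-1}=Z\smallsetminus\{q\}$. For $1\le i\le d-1$, an object of $N_i$ is a cell of $E_i$ together with a factorization $u\to r\to r_1$ of its first arrow, with $|r|=i$. By ($*$), such factorizations pull back along arrows of $E_i$. This defines a discrete fibration $N_i\to E_i$, and we let $E_{i-1}$ be its cone. A new object of the cone is the cell $(u\to r\to r_1\to\dots\to r_k;\ wy)$. Property ($*$) follows by induction from \ref{cone}.

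The last column of the table in \ref{cone} gives more when $g\neq\id$. The label is zero unless no $r_j$ is omitted. If none is omitted, write $n'_{w'}$ for the source with word $w'$. Then induction on $k$ gives
\begin{equation}\label{shift}
\sum_{w'}w'\otimes c(n'_{w'}\to n)=(-1)^k\,c(g)\otimes w,
\end{equation}
where a missing arrow counts as zero.

\emph{Step 2: moving the boundary of $q$ down to $p$.} Put $\epsilon_k=(-1)^{k(k-1)/2}$, so that $\epsilon_{k+1}=(-1)^k\epsilon_k$. For a cell, let $c_1,\dots,c_{k+1}$ be the labels along $u\to r_1\to\dots\to r_k\to q$. Define a cochain on $E_i$ by
\[
\theta_i(n)=
\begin{cases}
\epsilon_k\,\langle w,c_1\otimes\dots\otimes c_k\rangle\,c_{k+1}& \text{if }|u|\le i,\\
0&\text{if }|u|>i.
\end{cases}
\]
Then $\theta_{d-1}=\partial q$ is a cocycle. A cell of $E_i$ whose base has degree $i$ has a unique lift to $N_i$, with $u=r$. Let $\varphi_i$ be the cochain on $N_i$ equal to $\theta_i$ on these lifts and zero elsewhere. We claim, by descending induction, that
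\begin{equation}\label{descent}
\theta_{i-1}=\theta_i-\partial\widehat{\varphi_i}\quad\text{on }E_{i-1},
\end{equation}
where $\theta_i$ is extended by zero. This also shows that $\theta_{i-1}$ is a cocycle.

On cells of $E_i$, the claim is the first formula of \eqref{boundary}. For the new cells we compute $\delta\varphi_i(n')$. Suppose first that $n'$ has $u=r$. Any arrow from it to a cell in the support of $\theta_i$ has identity base, so $\delta\varphi_i(n')=\delta\theta_i(n')=0$. Suppose next that $n'=(u\to r\to r_1\to\dots\to r_k;\ w')$ has $u\neq r$. Write $c_0,\dots,c_{k+1}$ for the labels along its chain, continued to $q$. By \eqref{shift},
\[
\delta\varphi_i(n')=-\epsilon_{k+1}\,\langle w',c_0\otimes\dots\otimes c_{k-1}\rangle\,c_k\otimes c_{k+1}.
\]
The second formula of \eqref{boundary} now proves \eqref{descent}.

Summing over $i$ gives, on $E_0$,
\begin{equation}\label{total}
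\partial q-\sum_n\lambda(n)\,\partial n=\theta_0.
\end{equation}
Here $n$ runs over the cells of degree $d$ with $k\geq1$ and $u=r_1$, and
\[
\lambda(n)=\epsilon_{k-1}\,\langle w,\ c(r_1\to r_2)\otimes\dots\otimes c(r_k\to q)\rangle .
\]

\emph{Step 3: the spine.} The cochain $\theta_0$ is supported on the cells with base $p$. Identify two such cells when they have the same word and the same set of degrees $\{|r_1|,\dots,|r_k|\}$. We call the resulting objects the \emph{spine}. By ($*$), identified cells have canonically isomorphic slice categories. So the quotient is a labelled category in which the arrows into any given cell are unchanged.

At an object of the spine, the left side of \eqref{total} becomes the sum of $\theta_0$ over all chains with given degrees. By \eqref{label}, this sum is a contraction of an iterated reduced coproduct of $c(Z)$, so it is zero. Thus the left side of \eqref{total} vanishes on the quotient.

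Let $\Gamma$ have as objects the cells of degree less than $d$ in the quotient, the object $q$, a set of $|\lambda(n)|$ copies of each cell $n$ in \eqref{total}, and a terminal object $\top$. The final label is $e$ at $q$, is $-\sgn\lambda(n)\,e$ at each copy of $n$, and is zero elsewhere. This is a marked interval with initial object $p$, and $I(p\to q)=Z$.

\emph{Step 4: cancellation.} Since $\rD[Z]=0$, there is a permutation $\tau$ of the inner objects $r$ of $Z$, with isomorphisms
\[
I(p\to r)\to I(p\to\tau r),\qquad I(r\to q)\to I(\tau r\to q)
\]
whose parities $\eta_1,\eta_2$ have product $-1$. Write $\gamma_1,\gamma_2$ for their gauges. These isomorphisms carry chains through $r$ to chains through $\tau r$.

Consider the objects $n$ of $\Gamma$ that are cells, or copies of cells, with an inner base $u$. Transporting the chain along the second isomorphism at $u$ permutes these objects, say $n\mapsto\tau n$. By ($*$), the interval $I(p\to n)$ is built from $I(p\to u)$, using only the word and the degrees of $n$. So the first isomorphism induces an isomorphism $I(p\to n)\to I(p\to\tau n)$ of parity $\eta_1$. Its gauge at a cell is the value of $\gamma_1$ at the base.

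Similarly, an arrow out of $n$ is described by a word and a chain in $I(u\to q)$, and $\lambda$ is multilinear in the labels of that chain. So the second isomorphism induces an isomorphism $I(n\to\top)\to I(\tau n\to\top)$ of parity $\eta_2$. Hence the terms of $\rD[\Gamma]$ belonging to these objects sum to zero.

Now let $n\ne p$ lie in the spine, and let $s$ be the least degree in its set of degrees. We show that $I(n\to\top)$ is null. Its objects are $\top$, some objects of the spine, and some cells $n'$ outside the spine. The chain of each such $n'$ contains a unique $r_j=r$ of degree $s$. Arrows between such cells preserve $r$, so these cells fall into pages indexed by $r$.

Map the page of $r$ to the page of $\tau r$ by transporting chains along both isomorphisms at $r$. Fix the spine and $\top$. Take the gauge to be $\gamma_1(u)$ on a cell with base $u\to r$, to be $1$ on the spine, and to be $-1$ on $\top$. By ($*$), this respects all arrows and all non-final labels. Transport multiplies $\lambda(n')$ by $\gamma_1(u)\eta_1\eta_2=-\gamma_1(u)$, so it also respects the final labels of tips. All other final labels are zero. We have found an odd automorphism.

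The only remaining term of $\rD[\Gamma]$ is that of $q$, which is $[Z]\otimes[e]$.
\end{proof}

\begin{proposition}[Balancing]\label{balancing}
Let $Y$ be a marked interval of height at least $2$, with initial object $p$, such that $(c\otimes\id)\rD[Y]=0$. Then $Y$ embeds in a balanced marked category $Y^\sharp$ of the same height, with no arrows from $Y$ to the new objects. Moreover, the intervals $I(p'\to\top)$, for the objects $p'\ne p$ of degree $0$, cancel.
\end{proposition}

\begin{proof}
Apply the mirror image of \ref{cone}, over $C^+$, to the identity functor of $Y\smallsetminus\{p\}$. This adds objects $(y,m)$ of degree $|m|-\deg y\ge0$. Over $g\colon m\to m'$ the labels are as follows.
\[
\begin{array}{l|cc}
 & g=\id & g\ne\id\\ \hline
(y,m)\to m' & y & 0\\
(y,m)\to(y',m') & (\id\otimes\langle y',-\rangle)\rD y & -\langle y',c(g)\rangle\,y
\end{array}
\]
Among the new objects retain only $(e,\top)$ and those with $y\in B_+$ and $m\ne\top$. Every arrow from a retained object to a discarded one has label zero, so \eqref{label} survives. The table shows that the result is marked.

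Keep $p$ with its old arrows. Replace each new object $(y,m)$ of degree $0$ by $|\lambda|$ copies regauged by $-\sgn\lambda$, where $\lambda=\langle y,c(p\to m)\rangle$. This defines $Y^\sharp$. The function $m\mapsto c(p\to m)$ is a cocycle in the mirror sense. So the mirror image of \eqref{boundary} says that $Y^\sharp$ is balanced.

The interval of $(y,m)\to\top$ is built from $y$ and $I(m\to\top)$ alone. An isomorphism of the latter with gauge $\gamma$ induces one of the former with the same parity, using the gauge $\gamma(m')$ at $m'$ and at $(y',m')$. Hence its class is $\Phi_y[I(m\to\top)]$ for a homomorphism $\Phi_y$. The intervals of the new objects of degree $0$ therefore sum to
\[
-\sum_{m,y}\langle y,c(p\to m)\rangle\,\Phi_y[I(m\to\top)],
\]
which vanishes by hypothesis.
\end{proof}

\section{Surgery}\label{sec:surg}

Fix a system of models up to some degree. Call a plain or marked interval \emph{critical} if its proper arrows are good but it is not good itself. We describe how to remove critical intervals, assuming that suitable pieces are available.

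\begin{para}[Pieces]\label{pieces}
Let $R$ be a labelled category with degrees in $[0,d]$. Its objects of degree $0$ are \emph{entries}, those of degree $d$ are \emph{exits}, and the others are \emph{inner}. Arrows from entries to exits are \emph{through arrows}.

A \emph{piece} for a critical plain interval $Z$ of degree $d$ is such an $R$, with its through arrows divided into \emph{kept} and \emph{absorbed} ones, satisfying the following conditions.
\begin{itemize}
\item[(P1)] For each inner $n$, the labels of the arrows from entries to $n$ sum to zero.
\item[(P2)] All arrows except the absorbed ones are good.
\item[(P3)] The merger of $Z$ with the intervals of the absorbed arrows is null.
\item[(P4)] The labels of all through arrows sum to zero. For each inner $n$, so do the labels of the arrows from $n$ to exits.
\item[(P5)] For each inner $n$, the marked interval $R_n$ is null. Here $R_n$ is the coslice of $R$ under $n$ with a terminal object adjoined, with final label $e$ at the exits and $0$ elsewhere.
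\end{itemize}
A piece for a critical marked interval is a marked category of the same height, with all through arrows absorbed, satisfying (P1)--(P3).

A critical interval is not null. So all isomorphisms from it to a given representative of its isomorphism class have the same parity. We always choose one piece for each representative. For any other interval in the class we use the same piece, with its exits regauged by that parity.
\end{para}

\begin{para}[Surgery on an arrow]
Let $E$ be labelled in $C$, or marked. Let $f\colon a\to b$ be an arrow with critical interval, and let $R$ be its piece. We use the marked kind of piece exactly when $f$ is final. \emph{Surgery} on $f$ adds the inner objects of $R$ to $E$, together with the following arrows.
\begin{itemize}
\item The non-identity arrows of $R$ that are not absorbed, with their labels. Every entry is renamed $a$ and every exit is renamed $b$.
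\item For each inner $n$ and each non-identity $g\colon o\to a$, an \emph{outer} arrow $o\to n$ with label $0$.
\item For each inner $n$ and each non-identity $h\colon b\to s$, an \emph{outer} arrow $n\to s$ with label $0$.
\end{itemize}
Arrows of $R$ compose as in $R$, except that an absorbed composite is replaced by $f$. An outer arrow $o\to n$ is the composite of its $g$ with every arrow $a\to n$, and similarly on the right. In any longer composite, each passage from $a$ to $b$ through $R$ counts as $f$. These rules are associative, since outside $R$ they remember only the composite in $E$ and any inner endpoint.

The new interval of $f$ is the merger in (P3), and we give $f$ its label, which is zero. The kept arrows have total label equal to the old $c(f)$.

Surgery can be done simultaneously on any set of arrows in the same position. No arrows arise between different pieces.
\end{para}

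We order positions from right to left: $(i,j)$ \emph{precedes} $(i',j')$ if $i>i'$, or if $i=i'$ and $j<j'$. The proper arrows in the interval of an arrow come from positions preceding its own.

\begin{lemma}\label{surgery}
Suppose that all arrows of $E$ in positions preceding $(i,j)$ are good. Do surgery on every arrow in position $(i,j)$ that is not good.
\begin{enumerate}
\item The result is a labelled category. It is marked if $E$ is, and balanced if $E$ is.
\item All its arrows in positions up to and including $(i,j)$ are good.
\item Let $g,g'$ be arrows of $E$ in a common position other than $(i,j)$. An isomorphism $I(g)\to I(g')$ induces an isomorphism of the same parity between their new intervals. If no arrow of $I(g)$ is operated on, then $I(g)$ is unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We check \eqref{label}. It holds for the arrows of the pieces and for $f$ by construction. In a factorization of an outer arrow $o\to n$, one factor is outer unless the factorization passes through $a$. The factorizations through $a$ contribute zero in total by (P1). Outer arrows $n\to s$ are treated using (P4), and do not occur if $f$ is final.

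For any other old arrow, each factorization through a new object has an outer factor. A factor $f$ is replaced by $f$ and the kept arrows, with the same total label. This proves \eqref{label}. The marking is visibly preserved. Balance is preserved by (P1), by the statement on total labels, and because outer arrows have label zero.

(2) Old arrows in preceding positions keep their intervals. The arrows of the pieces keep theirs and are good by (P2). The arrow $f$ becomes null by (P3). Outer arrows $o\to n$ lie in later positions.

It remains to treat the outer arrow $n\to s$ belonging to $h\colon b\to s$. Its interval is obtained from $R_n$ by replacing $\top$ with the non-initial objects of $I(h)$. An odd automorphism of $R_n$ has gauge $-1$ at $\top$, and hence at every exit, since it preserves the labels $e$. It extends by the identity of $I(h)$ with gauge $-1$. So this outer arrow is null.

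(3) The new factorizations of $g$ arise from occurrences of operated arrows in $I(g)$. Thus the new interval of $g$ is found by doing the same surgery in the category $I(g)$, and then taking the interval of its long arrow.

Let $(\Psi,\gamma)$ be an isomorphism $I(g)\to I(g')$, and let $f\colon a\to b$ be an operated arrow of $I(g)$. By the convention in \ref{pieces}, the piece of $\Psi f$ is that of $f$ with its exits regauged by $\gamma(a)\gamma(b)$. So $\Psi$ extends by the identity on the piece, with gauge $\gamma(a)$ on its inner objects.
\end{proof}

To \emph{sweep} $E$ is to apply Lemma~\ref{surgery} to the positions in order, up to some chosen position. There are finitely many positions, so this is a finite process. It uses pieces only in the degrees of the positions swept.

\section{The main theorem}\label{sec:main}

We now construct models and pieces together, by induction on the degree.

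\begin{proposition}\label{induction}
Let $d\ge1$. Suppose we have a system of models in degrees less than $d$, and pieces for all critical intervals of degree less than $d$.
\begin{enumerate}
\item Each $x\in B$ of degree $d$ is the label of an interval whose proper arrows are good.
\item For any choice of such intervals as the models of degree $d$, every critical interval of degree $d$, marked or plain, has a piece.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In the cone on the one-object category $\{p\}$, the arrow $p\to(p,x)$ has label $x$. Sweep its interval through all positions preceding $(0,d)$, and take the new interval of the long arrow.

(2) \emph{Marked intervals.} Let $Y$ be critical and marked of degree $d$, so that $d\geq2$. For inner $m$, the interval $I(m\to\top)$ is null unless $m$ is a tip. Together with \eqref{label} for $p\to\top$, this gives $(c\otimes\id)\rD[Y]=0$.

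Form $Y^\sharp$ as in Proposition~\ref{balancing}, and sweep it through all positions preceding $(0,d)$. The result satisfies (P1) and (P2). By Lemma~\ref{surgery}(3), the intervals of its through arrows are still $Y$ and a cancelling family. After regauging $\top$ by $-1$, they cancel together with $Y$. So (P3) holds.

\emph{Plain intervals: reduction to label zero.} Let $Z$ be critical and plain of degree $d$, with $c(Z)=\sum_y\lambda_yy$. For a model $I_y$ of degree $d$, let $T_y$ be obtained by doubling its initial and terminal objects to $p^\pm$ and $q^\pm$, and regauging $p^-$ and $q^-$ by $-1$. Its four through arrows have labels $y,-y,-y,y$. Keep $p^+\to q^+$ and absorb the other three.

Then $T_y$ satisfies (P1), (P2) and (P4). It satisfies (P5) by the automorphism that exchanges $q^+$ and $q^-$. Let $T$ be the disjoint union, over all $y$, of $|\lambda_y|$ copies of $T_y$ with exits regauged by $\sgn\lambda_y$. Let $Z'$ be the merger of $Z$ with the intervals of the absorbed arrows of $T$. Then $c(Z')=0$, and the proper arrows of $Z'$ are good. By \eqref{linear}, $\rD[Z']=0$.

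It now suffices to find a category $R$, with all through arrows absorbed, that satisfies (P1), (P2), (P4) and (P5), and whose through arrows have intervals summing to $[Z']$ in $\U$. Indeed, after regauging the exits of $R$ by $-1$, the disjoint union of $T$ and $R$ is a piece for $Z$.

\emph{Plain intervals: the construction.} Proposition~\ref{filling} gives a marked interval $\Gamma$ of height $d+1$ with $\rD[\Gamma]=[Z']\otimes[e]$. Since $c(Z')=0$, Proposition~\ref{balancing} applies and gives $\Gamma^\sharp$.

Sweep $\Gamma^\sharp$ through all positions preceding $(0,d)$. This uses plain pieces of degree less than $d$ and marked pieces of degree at most $d$, all of which are now available. Regauge the tips so that each has final label $e$, and delete $\top$. Call the result $R$.

Condition (P1) is balance, and (P2) holds by the sweep. Condition (P4) is \eqref{label} for final arrows. Condition (P5) holds because the final arrows from inner objects have been made good. It remains to add up the through arrows.

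\emph{Plain intervals: the through arrows.} Call an arrow $g\colon o\to a$ of $\Gamma^\sharp$ a \emph{splitting} if $|o|=0$ and $0<|a|\le d$. Attach to it the pair $(I(g),I(a\to\top))$. By Propositions~\ref{filling} and~\ref{balancing}, the pairs of all splittings other than $p\to q$ cancel.

Every through arrow of $R$ descends from exactly one splitting. An arrow to an original tip is a splitting itself. New tips are created only by surgery on a final arrow $a\to\top$. Such an $a$ is an original object, because new objects of degree $|a|$ are created only after all positions $(|a|,j)$ have been swept. The through arrows ending at these new tips are outer arrows. They are indexed by the arrows $g\colon o\to a$ with $|o|=0$ present at the time of that surgery, and these are exactly the splittings with target $a$.

Suppose two splittings $g\colon o\to a$ and $g'\colon o'\to a'$, possibly equal, are related by isomorphisms $I(g)\to I(g')$ and $I(a\to\top)\to I(a'\to\top)$, of parities $\eta_1$ and $\eta_2$. We claim that their descendants correspond bijectively, with intervals in $R$ related by isomorphisms of parity $\eta_1\eta_2$.

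If $|a|=d$, this follows from Lemma~\ref{surgery}(3) and the regauging of the tips. Let $|a|<d$, and consider the moment when the position $(|a|,d+1)$ is reached. The intervals $I(g)$ and $I(g')$ are still unchanged. By Lemma~\ref{surgery}(3), the two final arrows still have isomorphic intervals, with parity $\eta_2$. If these are null, there are no descendants. Otherwise the two arrows receive the same piece, up to regauging $\top$ by $\eta_2$.

For a tip $t$ of this piece, consider the descendant of $g$ ending at $t$. Its interval consists of the non-terminal objects of $I(g)$, followed by the slice of the piece over $t$. So corresponding descendants have isomorphic intervals, with parity $\eta_1$, while the final labels of their targets differ by the factor $\eta_2$. Both facts persist through the rest of the sweep, by Lemma~\ref{surgery}(3). Regauging the tips then gives parity $\eta_1\eta_2$, which proves the claim.

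It follows that the descendants of all splittings other than $p\to q$ cancel. The arrow $p\to q$ keeps its interval $Z'$, because the proper arrows of $Z'$ are good. So the through arrows of $R$ sum to $[Z']$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Start from the one-object model $I_1$. Proposition~\ref{induction} produces a system of models in all degrees, and Proposition~\ref{reduction} applies.
\end{proof}

\section{Hopf algebras, zeta functions, and the role of signs}\label{sec:app}

Proposition~\ref{induction} allows any choice of models whose proper arrows are good. We use this freedom to obtain a multiplication.

\begin{proof}[Proof of Theorem~\ref{B}]
A commutative connected graded Hopf algebra over $\Q$ is a polynomial algebra on homogeneous generators, by the theorem of Hopf and Leray (see \cite[\S7]{MM}). So in both cases the monomials in a set of homogeneous generators form a basis $B$. Rescale the generators, in order of degree, so that their coproducts are integral. Then the integral span $C$ of $B$ is a bialgebra.

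The product of two labelled categories is labelled by $c(f,f')=c(f)c(f')$. Condition \eqref{label} holds because $\Delta$ is multiplicative. We have $I(f,f')=I(f)\times I(f')$, and parities multiply. In particular, a product with a null factor is null.

Choose the model of each generator by Proposition~\ref{induction}(1). For a monomial put $I_{y_1\cdots y_k}=I_{y_1}\times\dots\times I_{y_k}$. A product of models is then evenly isomorphic to a model; in the commutative case one permutes the factors. Hence a product of good arrows is good. So these models have good proper arrows, and the induction proceeds.

The product of labelled categories now makes the simplicial groupoid $X$ of Proposition~\ref{reduction} a simplicial object in monoidal groupoids. It is symmetric monoidal if $H$ is commutative. All structure isomorphisms are even. The multiplication $X\times X\to X$ is culf, since a factorization of $(f,f')$ is a pair of factorizations, and the unit is culf as well. Thus $X$ is a monoidal decomposition space in the sense of \cite{GKT1}. The isomorphism $[f]\mapsto c(f)$ is multiplicative by construction.
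\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Choose an integral form of the coalgebra and realize it by $X$. Let $\widetilde X$ be the homotopy fibre of the map from $X$ to the nerve of $B\{\pm1\}$. It is a decomposition groupoid, being a pullback of decomposition groupoids. An $n$-simplex of $\widetilde X$ is an $n$-simplex of $X$ with a sign on each principal edge, and inner faces multiply signs. So $\widetilde X$ is locally finite, and its incidence coalgebra has
\[
\Delta[f,s]=\sum_{d_1\sigma=f}\ \sum_{s's''=s}[d_2\sigma,s']\otimes[d_0\sigma,s''].
\]
Put $f^\pm=[f,+1]\pm[f,-1]$. Then $\Delta f^\pm=\sum_\sigma(d_2\sigma)^\pm\otimes(d_0\sigma)^\pm$. Over $\Q$, the $f^+$ and the $f^-$ therefore span complementary subcoalgebras. The second is the signed incidence coalgebra of $X$.
\end{proof}

\begin{para}[The Aguiar--Bergeron--Sottile map]\label{zeta}
Let $\zeta\colon C\to\Z$ be linear with $\zeta(1)=1$. Over $\Q$, integrality of $\zeta$ can be arranged by the same rescaling as before. Let $F\to X_1$ be the discrete fibration with fibre $\{1,\dots,|\zeta(c(f))|\}$ over $f$, and give these points the sign of $\zeta(c(f))$. This is a zeta function on $X$ in the sense of \cite{HKS}.

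By \cite[Theorem A and \S15]{HKS} there is a unique graded ikeo-culf span from $X$ to the decomposition space of quasisymmetric functions that induces $F$. In simplicial degree $1$, its apex consists of the nondegenerate simplices of $X$ with a point of $F$ over each principal edge. Give such an element the product of the signs of these points. The signed count of the fibre over $f$ is then
\[
\sum_{r\ge0}\ \sum_{f=f_1\cdots f_r}\zeta(c(f_1))\cdots\zeta(c(f_r))\,M_{\deg f_1,\dots,\deg f_r},
\]
where the $f_i$ are non-identity arrows and the $M$'s are the monomial quasisymmetric functions. By \eqref{label}, this is the image of $c(f)$ under the universal map of \cite{ABS}.
\end{para}

\begin{remark}\label{needsigns}
Signs are needed even when all structure constants are nonnegative. Take the graded dual of $\Z[a,u,v]/(a^2-u-v)$, where $\deg a=1$, with the basis dual to the monomials $a^iu^jv^k$ with $i\le1$. Suppose a locally finite decomposition space had these structure constants without signs.

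Gluing three triangles gives a $4$-simplex whose principal edges are all $a$, whose edge $02$ is $u$, and whose edge $24$ is $v$. The triangles $023$, $013$ and $134$ force, in turn, the edges $03$, $13$ and $14$ to be $au$, $u$ and $au$. But the triangle $124$ forces the edge $14$ to be $av$, a contradiction. This is the same kind of argument as the zero-spectrum criterion for fusion categories \cite{LPRV}. In the realization given by Theorem~\ref{A}, triangles that the structure constants forbid may exist, provided that they cancel or involve non-orientable edges.
\end{remark}

\begin{thebibliography}{GKT18c}

\bibitem[ABS06]{ABS}
M.~Aguiar, N.~Bergeron, and F.~Sottile, \emph{Combinatorial Hopf algebras and generalized Dehn--Sommerville relations}, Compos. Math. \textbf{142} (2006), 1--30.

\bibitem[CMS23]{CMS}
I.~Contreras, R.~A. Mehta, and W.~H. Stern, \emph{Frobenius and commutative pseudomonoids in the bicategory of spans}, arXiv:2311.15342.

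\bibitem[DK19]{DK}
T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Math. 2244, Springer, 2019.

\bibitem[For24]{Forero}
W.~Forero, \emph{The G\'alvez-Carrillo--Kock--Tonks conjecture for locally discrete decomposition spaces}, Commun. Contemp. Math. \textbf{26} (2024), 2350011.

\bibitem[Gai08]{Gaifullin}
A.~A. Gaifullin, \emph{The construction of combinatorial manifolds with prescribed sets of links of vertices}, Izv. Math. \textbf{72} (2008), 845--899.

\bibitem[GKT18a]{GKT1}
I.~G\'alvez-Carrillo, J.~Kock, and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion I: Basic theory}, Adv. Math. \textbf{331} (2018), 952--1015.

\bibitem[GKT18b]{GKT2}
I.~G\'alvez-Carrillo, J.~Kock, and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion II: Completeness, length filtration, and finiteness}, Adv. Math. \textbf{333} (2018), 1242--1292.

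\bibitem[GKT18c]{GKT3}
I.~G\'alvez-Carrillo, J.~Kock, and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion III: The decomposition space of M\"obius intervals}, Adv. Math. \textbf{334} (2018), 544--584.

\bibitem[HKS26]{HKS}
P.~Hackney, J.~Kock, and J.~Steinebrunner, \emph{The universal property of the decomposition space of quasisymmetric functions}, arXiv:2611.08063.

\bibitem[KM26]{KM}
J.~Kock and J.~M. M{\o}ller, \emph{Signs in objective linear algebra, exemplified with exterior powers and determinants}, arXiv:2603.19437.

\bibitem[Kon93]{Kontsevich}
M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem[LM10]{LM}
F.~W. Lawvere and M.~Menni, \emph{The Hopf algebra of M\"obius intervals}, Theory Appl. Categ. \textbf{24} (2010), 221--265.

\bibitem[LPRV22]{LPRV}
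Z.~Liu, S.~Palcoux, Y.~Ren, and G.~Vercleyen, \emph{Triangular prism equations and categorification}, arXiv:2203.06522.

\bibitem[MM65]{MM}
J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[Ste21]{Stern}
W.~H. Stern, \emph{$2$-Segal objects and algebras in spans}, J. Homotopy Relat. Struct. \textbf{16} (2021), 297--361.

\end{thebibliography}

\end{document}
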